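\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[left=1.28in,top=1in,right=1.28in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Norm one tori via divisors]
{The local-global principle for norm one tori over semi-global fields via divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


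\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely
valued field with residue field $\kappa$, and let $L/F$ be a Galois
extension whose degree $n$ is invertible in $\kappa$. Assume that the
graph of a normal crossings model of $F$ is a tree. Mishra proved that
an element of $F^\times$ which is a norm at every discrete valuation is
a norm from $L$, under a condition on $\kappa$ that holds for
algebraically closed fields and for finite fields containing the
$n^{\rm th}$ roots of unity. We give a short proof of this theorem in
its general form, by restricting divisors to the special fibre of a
model of $L$. The proof uses neither field patching nor the ramification
theory of two dimensional complete local rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/F$ be a finite Galois extension of fields and $T_{L/F}$ its norm
one torus. Write $F_\nu$ for the completion of $F$ at a discrete
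valuation $\nu$. Torsors under $T_{L/F}$ are classified by
$F^\times/N_{L/F}(L^\times)$, so the {\it local-global principle} for
$T_{L/F}$ is the following assertion: if $\lambda\in F^\times$ is a norm
from $L\otimes_F F_\nu$ for every $\nu$, then $\lambda$ is a norm from
$L$. Over number fields, with the archimedean places included, this is
Hasse's theorem when $L/F$ is cyclic. For an arbitrary Galois extension
of number fields, Tate computed the obstruction from the cohomology of
the id\`ele class group (\cite[\S 11.4]{T}).

Now let $F$ be semi-global, that is, the function field of a curve over
a complete discretely valued field. The usual tool for such questions
over $F$ is the field patching of Harbater, Hartmann and Krashen
(\cite{HHK}, \cite{HHK1}); see \cite{CHHKPS} for the case of tori.
Using higher reciprocity laws instead, Colliot-Th\'el\`ene, Parimala and
Suresh (\cite{CTPS}) studied tori attached to biquadratic extensions
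when the residue field is algebraically closed. They found that the
principle can fail if the graph of the special fibre has a cycle, and
that it holds if this graph is a tree.

Our aim is a short proof of the following theorem of Mishra, which
covers every Galois group (see Corollary \ref{examples}).

\begin{theorem}[{\cite[Theorem 1.1]{M}}]
\label{special}
Let $F$ be the function field of a smooth, projective, geometrically
integral curve over a complete discretely valued field $K$ with residue
field $\kappa$. Let $L/F$ be a Galois extension of degree $n$. Assume
that:
\begin{itemize}
\item $F$ has a regular proper model $\XX_0$ whose reduced special fibre
has regular components and normal crossings, and whose graph is a tree;
\item $n$ is invertible in $\kappa$, and $\kappa$ contains a primitive
$n^{\rm th}$ root of unity $\rho$.
\end{itemize}
If $\kappa$ is algebraically closed or finite, then $T_{L/F}$ satisfies
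the local-global principle.
\end{theorem}

For a torus $T$ over a field $k$, let $RT(k)\subseteq T(k)$ be the group
of points that are $R$-equivalent to $1$. We prove Mishra's result in
its general form (see Section \ref{lgp}):

\begin{theorem}[{\cite[Theorem 1.2]{M}}]
\label{main}
Keep the notation and the two listed assumptions of Theorem
\ref{special}. Suppose that
\begin{equation}
\label{star}
T_{l/k}(k)=RT_{l/k}(k)\,\langle\rho^{n/d}\rangle \tag{$*$}
\end{equation}
whenever $k/\kappa$ is finite and $l/k$ is Galois of degree $d$ dividing
$n$. Then $T_{L/F}$ satisfies the local-global principle.
\end{theorem}

\noindent\textbf{Remark}: As in \cite{M}, divisorial valuations suffice
(Remark \ref{divisorial}).

\medskip

The proof in \cite{M} takes place on models of $F$. It determines the
structure of the tame Galois extensions of two dimensional complete
local fields that are branched along normal crossings, and deduces a
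descent theorem for norms over these fields. This reduces the problem
to one about patching fields, which is then solved with the theorems of
\cite{HHK} and \cite{HHK1}. The later work \cite{M2} on multinorm tori
relies on the same descent theorem and on patching.

Our strategy avoids all of these steps. We work on a single regular
model $\YY$ of $L$ on which $G=\Gal(L/F)$ acts, so that the ramification
of $L/F$ never has to be examined. Let $Y$ be its reduced special fibre.
If $\lambda$ is a norm everywhere locally, we may assume by weak
approximation that $\lambda|_Y=1$, and then $\dv(\lambda)$ is the norm
of a horizontal divisor $D$. It remains to make $D$ principal. The
divisor $D|_Y$ has norm zero, and a computation at the nodes of $Y$
lets us arrange that $D|_Y=0$ (Section \ref{fibre}). Then $D$ defines a
line bundle trivialised along $Y$. Such bundles form a uniquely
$n$-divisible group (Section \ref{horizontal}), which can carry no
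obstruction for a group of order $n$.

The outline is modelled on Tate's argument, with the Cartier divisors of
$Y$ in the role of the id\`ele classes. From \cite{M} we keep the idea
of separating $R$-trivial elements from powers of $\rho$ and absorbing
the latter by means of the tree. In particular, the computation in Lemma
\ref{residue} is taken from the proof of \cite[Lemma 3.2]{M}. The
techniques of Section \ref{horizontal} are classical: see
\cite[\S 21.9]{EGA4} for the lifting of divisors and \cite[\S 2]{SV} for
relative Picard groups. The results that we quote are the standard facts
on models in Subsection \ref{models}, the description of $RT_{l/k}$ in
Subsection \ref{Rtrivial}, and Grothendieck's existence theorem for line
bundles.

\section{Preliminaries}

In this section we choose the model $\YY$ and translate the hypotheses.
We work in the setting of Theorem \ref{main}, with $G=\Gal(L/F)$ and
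with $\OO_K$ the valuation ring of $K$.

\subsection{Models}
\label{models}

A {\it model} of $F$ or $L$ is a normal integral scheme, flat and
projective over $\OO_K$, with that function field. (The scheme $\XX_0$
is projective by \cite[Theorem 8.3.16]{Liu}.) A reduced curve on a
regular model has {\it strict normal crossings} if at each of its closed
points it has equation $s$ or $st$, for some regular parameters $s,t$.
Points of the second kind are {\it nodes}. We use the following facts.

\begin{itemize}
\item[(a)] Any model becomes regular after finitely many rounds of
blowing up the singular points and normalising (\cite{Lip},
\cite[Theorem 8.3.44]{Liu}).
\item[(b)] The reduced total transform of a curve on a regular model has
strict normal crossings after a suitable finite sequence of blow-ups at
closed points (\cite[Theorem 9.2.26]{Liu}).
\item[(c)] The birational map from a regular model to any other model of
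the same field becomes a morphism after finitely many blow-ups at closed
points (\cite[Theorem 9.2.7]{Liu}). As the target is normal, this
morphism has connected fibres (\cite[\S 4.3]{EGA3}).
\end{itemize}

\begin{lemma}
\label{model}
There is a regular model $\YY$ of $L$ on which $G$ acts, whose reduced
special fibre $Y$ has strict normal crossings and is the union of two
$G$-stable regular curves $Y'$ and $Y''$ without common components.
(They may be disconnected, and $Y''$ may be empty.)
\end{lemma}

\begin{proof}
Normalise $\XX_0$ in $L$ and apply (a). Then repeatedly blow up the set
of all points at which the reduced special fibre fails to have strict
normal crossings. This process stops, because a sequence as in (b) must
blow up each of these points, and can be reordered to begin with them.
Finally, blow up all the nodes once. Let $Y'$ be the strict transform of
the fibre and $Y''$ the exceptional locus of this last step. All centres
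are $G$-stable, so $G$ acts at every stage.
\end{proof}

We fix such a model $\YY$.

\subsection{The graph and its quotient}

If the reduced special fibre of a regular model $\XX$ has strict normal
crossings, let $\Gamma(\XX)$ be the graph whose vertices are its
components and whose edges are its nodes. The graph used in \cite{M} is
obtained from this one by subdividing edges and attaching leaves, so one
is a tree exactly when the other is. Blowing up a closed point also
subdivides an edge or attaches a leaf.

Let $\Gamma$ be the graph $\Gamma(\YY)/G$, whose vertices and edges are
the $G$-orbits of components and of nodes of $Y$. Each edge joins an
orbit in $Y'$ to an orbit in $Y''$.

\begin{lemma}
\label{tree}
The graph $\Gamma$ has no cycle.
\end{lemma}

\begin{proof}
The quotient $\YY/G$ is a model of $F$ whose points are the $G$-orbits
on $\YY$. A cycle in $\Gamma$ would give distinct components $C_i$ and
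distinct closed points $P_i\in C_i\cap C_{i+1}$ of its special fibre,
where $i\in\Z/q\Z$ and $q\geq 2$. By (c), there is a birational morphism
$\pi\colon\XX\to\YY/G$ with $\XX$ obtained from $\XX_0$ by blowing up
closed points. In particular $\Gamma(\XX)$ is a tree. The fibre
$\pi^{-1}(P_i)$ is connected and meets the strict transforms of $C_i$
and $C_{i+1}$. These are therefore joined by a path in $\Gamma(\XX)$
whose edges and inner vertices lie over $P_i$. As the $P_i$ are
distinct, the $q$ paths form a cycle in $\Gamma(\XX)$, a contradiction.
\end{proof}

\subsection{Norms and $R$-trivial elements}
\label{Rtrivial}

For a finite group $H$ and an $H$-module $M$, let
$N_H=\sum_{\sigma\in H}\sigma$, and let $I_HM$ be the subgroup generated
by the elements $\sigma x-x$. Thus $N_H$ kills $I_HM$. We use the same
notation for multiplicative groups, and write $N$ for $N_G$. If $l/k$ is
Galois with group $H$, then $RT_{l/k}(k)=I_H\,l^\times$
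(\cite[Proposition 15]{CTS}). We need nothing else about
$R$-equivalence.

\begin{lemma}
\label{divisible}
If multiplication by $m=|H|$ is bijective on $M$, then every $x\in M$
with $N_Hx=0$ lies in $I_HM$.
\end{lemma}

\begin{proof}
Write $x=my$. Then $N_Hy=0$, so $x=\sum_{\sigma\in H}(y-\sigma y)$.
\end{proof}

\begin{lemma}
\label{residue}
Let a group $H$ of order $m$ dividing $n$ act by $\kappa$-automorphisms,
not necessarily faithfully, on a finite extension $l$ of $\kappa$. If
$a\in l^\times$ and $N_Ha=1$, then
$a\in\langle\rho^{n/m}\rangle\, I_H\,l^\times$.
\end{lemma}

\begin{proof}
Let $k=l^H$ and $d=[l:k]$, a divisor of $m$. Since
$N_{l/k}(a)^{m/d}=N_Ha=1$, we have $N_{l/k}(a)=\omega^d$ for some
$\omega\in\langle\rho^{n/m}\rangle$. Apply \eqref{star} to
$a/\omega\in T_{l/k}(k)$.
\end{proof}

\section{Norm zero divisors - the special fibre}
\label{fibre}

In this section we describe the Cartier divisors on $Y$ that are killed
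by $N$. This is the only step which uses the tree and condition
\eqref{star}.

Let $\kappa(Y)$ be the product of the function fields of the components
of $Y$. The group of Cartier divisors on $Y$ is a direct sum over the
closed points,
$$\Div(Y)=\bigoplus_Q \Div_Q,\qquad
\Div_Q=\mathrm{Frac}(\OO_{Y,Q})^\times/\OO_{Y,Q}^\times,$$
where $\mathrm{Frac}$ denotes the total ring of fractions. If $Q$ is not
a node, the order of vanishing identifies $\Div_Q$ with $\Z$. If $Q$ is
a node, an element of $\Div_Q$ is represented by a pair $(f',f'')$ of
nonzero functions on the components of $Y'$ and $Y''$ through $Q$, and
so has two orders of vanishing. The ring $\OO_{Y,Q}=\OO_{\YY,Q}/(st)$
consists of the pairs that are regular at $Q$ and satisfy
$f'(Q)=f''(Q)$. Hence $(f',f'')\mapsto f'(Q)/f''(Q)$ identifies the
subgroup of $\Div_Q$ where both orders are zero with $\kappa(Q)^\times$.
Let $[a]_Q$ be the divisor corresponding to $a\in\kappa(Q)^\times$.
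Since $G$ preserves $Y'$ and $Y''$, we have
$\sigma[a]_Q=[\sigma a]_{\sigma Q}$.

\begin{prop}
\label{normzero}
Let $E\in\Div(Y)$ with $NE=0$. Then there is $z\in\kappa(Y)^\times$ such
that $Nz=1$ and $E\equiv\dv(z)$ modulo $I_G\Div(Y)$.
\end{prop}

\begin{proof}
All congruences below are modulo $I_G\Div(Y)$. We may treat one orbit of
closed points at a time. Each term of $E$ is congruent to its translates
under $G$, so we may assume that $E\in\Div_Q$ for a single point $Q$.
Let $H$ be the stabiliser of $Q$ and $m=|H|$. The part of $NE$ at $Q$ is
$N_HE$, so $N_HE=0$. The group $H$ preserves each component through $Q$,
so $N_H$ multiplies the orders of vanishing by $m$. Hence the orders of
$E$ are zero.

If $Q$ is not a node, then $E=0$ and we take $z=1$. Otherwise $E=[a]_Q$
with $N_Ha=1$. By Lemma \ref{residue}, there is
$\zeta\in\langle\rho\rangle$ such that
$$E\equiv[\zeta^{n/m}]_Q\equiv\sum_{P\in GQ}[\zeta]_P;$$
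the second congruence holds because $G$ fixes $\zeta$ and the orbit $GQ$
has $n/m$ points.

By Lemma \ref{tree}, deleting the edge $GQ$ from $\Gamma$ disconnects
its two ends. Let $z$ be the constant $\zeta$ on every component of $Y$
whose orbit remains connected to the end in $Y'$, and $1$ on all other
components. Then $z$ is the pair $(\zeta,1)$ at each point of $GQ$, and
is a unit at every other point of $Y$. So
$\dv(z)=\sum_{P\in GQ}[\zeta]_P\equiv E$. Since $z$ is $G$-invariant,
$Nz=z^n=1$.
\end{proof}

\section{Divisors on $\YY$ vs divisors on $Y$}
\label{horizontal}

In this section we show that restricting divisors to $Y$ loses only a
uniquely $n$-divisible group.

Let $V\subset L^\times$ be the group of functions that are units at all
generic points of $Y$. The restriction map $V\to\kappa(Y)^\times$,
$f\mapsto f|_Y$, is onto by weak approximation. Let
$$U=\{f\in V: f|_Y=1\}.$$
Let $\Div^h(\YY)$ be the group of {\it horizontal} divisors on $\YY$,
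that is, those having no component in $Y$. They are Cartier since $\YY$
is regular. Restricting local equations gives a $G$-homomorphism
$\Div^h(\YY)\to\Div(Y)$, $D\mapsto D|_Y$, and $\dv(f)|_Y=\dv(f|_Y)$ for
$f\in V$.

\begin{prop}
\label{restriction}
The map $\Div^h(\YY)\to\Div(Y)$ is onto, and multiplication by $n$ is
bijective on the $G$-module
$$M=\{D\in\Div^h(\YY): D|_Y=0\}\,/\,\dv(U).$$
\end{prop}

\begin{proof}
A horizontal prime divisor is integral and finite over the complete ring
$\OO_K$. It is therefore local, so it meets $Y$ in exactly one point.
Given $E\in\Div_Q$, choose $f\in V$ such that $f|_Y$ represents $E$ at
$Q$, and let $D$ consist of the terms of $\dv(f)$ that pass through $Q$.
The support of $D$ meets $Y$ nowhere else, so $D|_Y=E$. This proves
surjectivity.

Let $\Pic(\YY,Y)$ be the group of isomorphism classes of pairs
$(\LL,\tau)$, where $\LL$ is a line bundle on $\YY$ and $\tau$ is a
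nowhere vanishing section of $\LL|_Y$. If $D|_Y=0$, the canonical
rational section of $\OO(D)$ restricts to such a $\tau$. The resulting
pair is trivial exactly when $D\in\dv(U)$. Every pair $(\LL,\tau)$
arises in this way: by weak approximation, $\LL$ has a rational section
that generates it at the generic points of $Y$ and restricts to $\tau$,
and we take its divisor for $D$. Thus $M\simeq\Pic(\YY,Y)$.

Let $\widehat{\YY}$ be the formal completion of $\YY$ along $Y$, and
$\JJ\subset\OO_{\widehat{\YY}}$ the ideal sheaf of $Y$. Since $\YY$ is
proper over the complete ring $\OO_K$, Grothendieck's existence theorem
(\cite[5.1.4]{EGA3}) says that completion is an equivalence between the
categories of line bundles on $\YY$ and on $\widehat{\YY}$. A pair
$(\LL,\tau)$ on $\widehat{\YY}$ is the same as a torsor under $1+\JJ$,
namely the sheaf of local sections of $\LL$ that lift $\tau$. Hence
$$M\simeq H^1(\widehat{\YY},1+\JJ).$$
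As $n$ is invertible in $\OO_K$, Hensel's lemma shows that the
$n^{\rm th}$ power map is an automorphism of the sheaf $1+\JJ$. It
therefore induces an automorphism of $H^1$.
\end{proof}

\section{The local-global principle}
\label{lgp}

We now combine Propositions \ref{normzero} and \ref{restriction}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda\in F^\times$ be a norm from $L\otimes_FF_\nu$ for all
$\nu$. We are free to divide $\lambda$ by norms from $L$. Each $G$-orbit
of prime divisors $Z$ of $\YY$ is the set of all extensions to $L$ of a
discrete valuation $\nu$ of $F$, and $L\otimes_FF_\nu=\prod_ZL_Z$ is the
product of the corresponding completions. Write $\lambda=Nx_\nu$ with
$x_\nu\in\prod_ZL_Z^\times$.

By weak approximation, choose $x\in L^\times$ close to $x_\nu$ for each
of the finitely many orbits of components of $Y$. Then
$\lambda/Nx\in U$, so we may assume that $\lambda\in U$. Now
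$\dv(\lambda)$ is horizontal, and its part on the orbit above $\nu$ is
the norm of $\sum_Z\ord_Z(x_\nu)Z$. Summing over the orbits that occur
in $\dv(\lambda)$, we obtain $D\in\Div^h(\YY)$ with
\begin{equation}
\label{pair}
\lambda\in U,\qquad \dv(\lambda)=ND.
\end{equation}

Restricting to $Y$ gives $N(D|_Y)=0$. By Proposition \ref{normzero},
$D|_Y\in\dv(z)+I_G\Div(Y)$ with $Nz=1$. Lift $z$ to $f\in V$; then
$Nf\in U$. By the surjectivity in Proposition \ref{restriction}, there
is $D'\in I_G\Div^h(\YY)$ with $D|_Y=\dv(z)+D'|_Y$. Replace $\lambda$ by
$\lambda/Nf$ and $D$ by $D-\dv(f)-D'$. Then \eqref{pair} still holds,
and $D|_Y=0$.

By \eqref{pair}, the class of $D$ in $M$ has norm zero. By Proposition
\ref{restriction} and Lemma \ref{divisible}, this class lies in $I_GM$.
In other words, $D\in\dv(g)+I_G\Div^h(\YY)$ for some $g\in U$. Applying
$N$ gives $\dv(\lambda)=\dv(Ng)$.

Thus $u=\lambda/Ng\in F\cap U$ is regular on the proper $\OO_K$-scheme
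$\YY$, hence integral over $\OO_K$. Since $K$ is algebraically closed in
$F$, we have $u\in\OO_K$. Since $u\in U$, its residue is $1$. By
Hensel's lemma $u=c^n=Nc$ for some $c\in K^\times$, and so
$\lambda=N(cg)$.
\end{proof}

Theorem \ref{special} follows, together with its version over higher
local fields and iterated Laurent series fields
(\cite[Corollary 6.4]{M}).

\begin{cor}
\label{examples}
Keep the notation and the two listed assumptions of Theorem
\ref{special}. Suppose that there are fields
$\kappa_0,\dots,\kappa_r=\kappa$, with $r\geq0$, such that $\kappa_0$ is
finite or algebraically closed, $n$ is invertible in $\kappa_0$, and
each $\kappa_{i+1}$ is complete discretely valued with residue field
$\kappa_i$. Then $T_{L/F}$ satisfies the local-global principle.
\end{cor}

\begin{proof}
The root $\rho$ reduces to a primitive $n^{\rm th}$ root of unity in
each $\kappa_i$. We check \eqref{star} by induction on $i$. For
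$\kappa_0$ it is Hilbert's Theorem 90, since the extensions $l/k$ are
cyclic. Assume it for $\kappa_i$. Let $k/\kappa_{i+1}$ be finite, let
$l/k$ be Galois with group $H$ of order $d$ dividing $n$, and let
$a\in T_{l/k}(k)$. Then $a$ is a unit, and Lemma \ref{residue} over
$\kappa_i$ applies to its residue. After dividing $a$ by an element of
$\langle\rho^{n/d}\rangle I_H\,l^\times$, we may therefore assume that
its residue is $1$. The units of $l$ with residue $1$ form a uniquely
$d$-divisible group, so $a\in I_H\,l^\times$ by Lemma \ref{divisible}.
\end{proof}

\begin{remark}
\label{divisorial}
The proof of Theorem \ref{main} uses only the valuations of $F$ given by
prime divisors of $\YY/G$. These are divisorial: they all come from the
regular model $\XX$ in the proof of Lemma \ref{tree}, which does not
depend on $\lambda$.

If the model may depend on $\lambda$, as in \cite{M}, then the
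components of the special fibre are enough. Run the proof of Lemma
\ref{model} so that the union of $Y$ and the support of $\dv(\lambda)$
has strict normal crossings. As before, the valuations below $Y$ give
$x\in L^\times$ with $\lambda/Nx\in U$. Let $Z$ be a horizontal
component of $\dv(\lambda)$, with multiplicity $b$ and stabiliser $H$.
At the point $Q$ where $Z$ meets $Y$, the curves $Y$ and $Z$ are defined
by regular parameters $s$ and $t$, and $\lambda$ is a unit times
$s^at^b$. Define a homomorphism $w\colon L^\times\to\Z$ by
$$w(f)=\ord_Q\big((f/s^{\ord_s(f)})|_{s=0}\big).$$
It vanishes on $U$. It is $H$-invariant, because $H$ fixes $Q$ and
multiplies $s$ by units of $\OO_{\YY,Q}$. Hence $b=w(\lambda)=w(Nx)$ is
divisible by $|H|$, and the part of $\dv(\lambda)$ on the orbit of $Z$
is the norm of $(b/|H|)Z$. So the horizontal part of $\dv(\lambda)$ is a
norm, and \eqref{pair} holds for $\lambda/Nx$ and a suitable $D$. The
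rest of the proof uses no local condition.
\end{remark}

\end{document}
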